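# A universal grading for locally finite graded algebras, and the compatibility of Koszul and higher preprojective gradings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two locally finite nonnegative gradings on a finitely generated algebra over any field form a bigrading after one of them is moved by an automorphism. In fact, up to automorphism, all such gradings are induced from a single grading by a lattice. This answers a question of Dramburg. It follows that every higher preprojective grading on a Koszul or almost Koszul algebra is a cut up to automorphism, which answers a question of Dramburg and Sandøy with no acyclicity, nilpotency or basicness hypothesis. We also show that only finitely many algebras can share a higher preprojective algebra, and that Morita equivalent graded basic algebras are isomorphic.

## 1. Introduction

Throughout, $k$ is an arbitrary field. Algebra homomorphisms and Morita equivalences are $k$-linear.

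An **$\mathbb N$-grading** always means a *locally finite* one: $R=\bigoplus_{i\ge0}R_i$ with $\dim R_i<\infty$. Its **graded radical** is $\operatorname{rad}R_0\oplus R_{>0}$. It is a **radical grading** if $R_0$ is semisimple and $R$ is generated by $R_0$ and $R_1$. Koszul gradings and $(p,q)$-Koszul (almost Koszul) gradings are radical gradings.

For a finite dimensional algebra $A$, the higher preprojective algebra $\Pi_{n+1}(A)=T_A\operatorname{Ext}^n_A(DA,A)$ is finitely generated. Tensor degree gives it an $\mathbb N$-grading generated in degrees $0$ and $1$.

Following [DS, Definition 2.19], an $\mathbb N$-grading ${}_\bullet R$ is a **cut** of a radical grading $R_\bullet$ if:

- $R_1=(R_1\cap{}_0R)\oplus(R_1\cap{}_1R)$;
- ${}_0R$ is the subalgebra generated by $R_0$ and $R_1\cap{}_0R$;
- ${}_1R$ is generated by $R_1\cap{}_1R$ as an ${}_0R$-bimodule.

### Previous results

Grant and Iyama [GI, Theorem 4.21] proved that if $A$ is Koszul, then $\Pi_{n+1}(A)$ has a Koszul grading when $A$ is $n$-representation infinite, and a $(p,n+1)$-Koszul grading when $A$ is $n$-representation finite.

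Dramburg and Sandøy [DS, Question 2.24] asked whether every higher preprojective grading on an (almost) Koszul algebra $R_\bullet$ is a cut up to automorphism. They work over an algebraically closed field of characteristic zero. They state a positive answer for $(p,n+1)$-Koszul algebras in the $n$-representation finite case. In the $n$-representation infinite case, their Theorems 5.16 and 5.17 need three further hypotheses:

1. the quiver of $A={}_0R$ is acyclic;
2. $R_1$ is generated by nilpotent elements;
3. $R_0$ is basic, or $R_0\subseteq A$.

More recently, Dramburg [D, Theorem 1.1] proved that any two *radical* gradings on an algebra differ by an automorphism. This extends theorems of Bell and Zhang [BZ] and Gaddis [G]. It does not cover higher preprojective gradings, whose degree zero part is in general not semisimple. Dramburg asks whether two $\mathbb N$-gradings generated in degrees $0$ and $1$ always have the same Gabriel quiver, and whether they always form a bigrading up to automorphism [D, Questions 6.5 and 6.6].

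### New results

A *lattice* is a finitely generated free abelian group. Given a grading $R=\bigoplus_{\alpha\in\Lambda}R^\alpha$ by a lattice and a homomorphism $f\colon\Lambda\to\Gamma$, the **induced** grading $f_*R$ has components $\bigoplus_{f(\alpha)=\gamma}R^\alpha$. A lattice grading is **admissible** if it induces an $\mathbb N$-grading along some homomorphism to $\mathbb Z$.

**Theorem A.** *Let $R$ be a finitely generated algebra with an $\mathbb N$-grading $R_\bullet$. There is a grading of $R$ by a lattice $\Lambda$ that induces $R_\bullet$ and has the following property. Every admissible grading of $R$, by any lattice $\Gamma$, is carried by an automorphism of $R$ to $f_*R$ for some $f\colon\Lambda\to\Gamma$.*

*In particular, for every $\mathbb N$-grading ${}_\bullet R$ there is $\varphi\in\operatorname{Aut}(R)$ such that*
$$R=\bigoplus_{i,j\ge0}R_i\cap\varphi({}_jR).$$

This answers [D, Question 6.6], without any assumption on the degrees of the generators. Local finiteness cannot be dropped, by an example of Hedén [D, Example 6.7].

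**Theorem B.** *Let $R$ and $S$ be finitely generated $\mathbb N$-graded algebras with graded radicals $I$ and $J$. The following conditions, in which all isomorphisms are ungraded, are equivalent:*

*(a) $R\cong S$;*

*(b) $R/I^m\cong S/J^m$ for every $m\ge1$.*

*If $R_0$ and $S_0$ are basic, they are also equivalent to:*

*(c) $R$ and $S$ are Morita equivalent as ungraded algebras.*

The case $m=2$ of (a)$\Rightarrow$(b) answers [D, Question 6.5]. The next theorem answers [DS, Question 2.24] in full.

**Theorem C.** *Let $R_\bullet$ be a radical grading, let ${}_\bullet R$ be any $\mathbb N$-grading of $R$, and put $A={}_0R$. After ${}_\bullet R$ is moved by an automorphism, the following hold.*

1. *$A$ is a graded subalgebra of $R_\bullet$ containing $R_0$, and the inherited grading is a radical grading.*
2. *If ${}_\bullet R$ is generated in degrees $0$ and $1$, then it is a cut of $R_\bullet$. This applies to every higher preprojective grading.*
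3. *If $R_\bullet$ is Koszul, or is $(p,q)$-Koszul with $\operatorname{gldim}A\le q$, then the inherited grading of $A$ is Koszul.*

One quiver accounts for all higher preprojective gradings even when there is no Koszul grading.

**Theorem D.** *Let $R$ be a finitely generated $\mathbb N$-graded algebra with graded radical $I$, and put $a=\dim I/I^2$.*

1. *Up to automorphism, $R$ has at most $2^a$ $\mathbb N$-gradings generated in degrees $0$ and $1$. Hence at most $2^a$ finite dimensional algebras $A$, up to isomorphism, satisfy $\Pi_{n+1}(A)\cong R$ for some $n$.*
2. *Suppose $k$ is algebraically closed and $R_0$ is basic. There is a surjection $kQ\to R$, where $Q$ has $a$ arrows, such that every $\mathbb N$-grading of $R$ is obtained, up to automorphism, by assigning degrees to the arrows of $Q$. For gradings generated in degrees $0$ and $1$, every arrow has degree $0$ or $1$.*

Section 6 gives two complements: a cancellation theorem, and a negative answer to the questions on idempotents in [DS] and [D].

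### Method and credit

The proof has two parts. First, two gradings may have different graded radicals $I$ and $J$. We show that $R/I^m$ and $R/J^m$ degenerate to each other, and deduce that they are isomorphic. The dimension count here extends those in [BZ], [D] and [DS, Proposition 5.2].

Second, we conjugate tori in the automorphism groups of these finite dimensional quotients and lift the result to $R$. Conjugating tori is a classical way to compare gradings. It is used for complete local rings in [K], and to construct common multigraded models of dg algebras in [X].

We use the following theorem of Borel and Tits [CGP, Theorem C.2.3].

**(BT)** *Any two maximal $k$-split tori of a smooth connected affine $k$-group $G$ are conjugate under $G(k)$.*

## 2. Algebras that degenerate to each other

A *filtration* of an algebra $B$ is an exhaustive chain of subspaces $0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ with $1\in F_0$ and $F_iF_j\subseteq F_{i+j}$.

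**Proposition 2.1.** *Let $B$ and $B'$ be finite dimensional filtered algebras. If $\operatorname{gr}B\cong B'$ and $\operatorname{gr}B'\cong B$ as ungraded algebras, then $B\cong B'$.*

Over an algebraically closed field this holds because two orbits with the same closure coincide. The rest of the proof is needed only for other fields. Steps 1 and 3 are versions of [BMRT, Theorems 3.3 and 3.1]. Step 2 handles imperfect fields, where the corresponding statement [BHMR, Theorem 1.5(iv)] has an extra hypothesis on stabilisers.

*Proof.* Identify $B$ with $k^N$. Its multiplication is a vector $v$ in the $GL_N$-module $V=\operatorname{Hom}(k^N\otimes k^N,k^N)$. Choose a vector space splitting $B=\bigoplus B_i$ of the filtration, and let the cocharacter $\lambda$ act on $B_i$ by $\lambda(t)=t^{-i}$. Then
$$w=\lim_{t\to0}\lambda(t)v$$
exists and is the multiplication of $\operatorname{gr}B$. By hypothesis there are also a cocharacter $\mu$ defined over $k$ and an element $g\in GL_N(k)$ with $\lim_{t\to0}\mu(t)w=gv$.

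Let $P\subseteq GL_N$ be the block triangular group of those $p$ for which $\lim_{t\to0}\lambda(t)p\lambda(t)^{-1}$ exists. Let $U\subseteq P$ be the block unitriangular subgroup, on which this limit is $1$. Let $U^-$ be the opposite block unitriangular group. We prove that $v\in U(k)w$, which implies the proposition.

**Step 1.** *Let $\Omega$ be an algebraically closed field, $C$ a finite dimensional commutative $\Omega$-algebra, and $\tau\colon k\to C$ any ring homomorphism. Then $v\in U(C)w$ in $V\otimes_{k,\tau}C$.*

Regard $H=GL_N(C)$ as an algebraic group over $\Omega$, acting on the finite dimensional $\Omega$-space $V\otimes_{k,\tau}C$. Restricting $\lambda$ and $\mu$ to $\Omega^\times\subseteq C^\times$ gives cocharacters of $H$, and the two limit formulas remain valid. So each of the orbits $Hv$ and $Hw$ lies in the closure of the other. Orbits are locally closed, so $Hv=Hw$.

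By block Gaussian elimination, $P(C)U^-(C)$ is defined in $H$ by the invertibility of certain minors. It is therefore open. The orbit map $H\to Hw$ is open, so $P(C)U^-(C)w$ is an open neighbourhood of $w$ in $Hw$. It contains $\lambda(t)v$ for some $t\in\Omega^\times$. Since $\lambda(t)\in P(C)$, we can write $v=pu^-w$ with $p\in P(C)$ and $u^-\in U^-(C)$.

Put $x=p^{-1}v=u^-w$ and $l=\lim_{t\to0}\lambda(t)p\lambda(t)^{-1}$. The Laurent polynomial $t\mapsto\lambda(t)x$ has limit $l^{-1}w$ at $0$ and limit $w$ at $\infty$. Hence it is constant, and $x=w=l^{-1}w$. Thus $v=pl^{-1}w$, where $pl^{-1}\in U(C)$.

**Step 2.** *We have $v\in U(k_s)w$, where $k_s$ is a separable closure of $k$.*

If $k$ is perfect, apply Step 1 with $C=\Omega=k_s$. Otherwise let $\operatorname{char}k=\ell>0$. The data $v,w,g,\lambda,\mu$ are defined over a finitely generated subfield, so for this step we may assume that $k$ is finitely generated over $\mathbb F_\ell$. Choose a separating transcendence basis $x_1,\dots,x_e$. Put
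$$\Omega=\bar k,\qquad \mathcal O=\Omega[[z_1,\dots,z_e]],\qquad K=\operatorname{Frac}\mathcal O .$$
By Hensel's lemma, $x_i\mapsto x_i+z_i$ extends to a ring homomorphism $\tau\colon k\to\mathcal O$.

The extension $K/\tau(k)$ is separable. Indeed, the monomials $x^b$ with $0\le b_i<\ell$ form a basis of $k$ over $k^\ell$. Their images $(x+z)^b$ span the same $\Omega$-space as the $z^b$. The $z^b$ are linearly independent over $K^\ell$, and $\Omega\subseteq K^\ell$. So the $(x+z)^b$ are linearly independent over $K^\ell$, and MacLane's criterion applies.

Let $C_r=\mathcal O/(z_1,\dots,z_e)^r$ and $X_r=\{u\in U(C_r):uw=v\}$, with scalars extended along $\tau$. By Step 1, $X_r$ is nonempty, so it is a coset of a closed subgroup of the $\Omega$-group $U(C_r)$. Homomorphisms of algebraic groups have closed image. Hence the images of the $X_{r'}$ in $X_r$, for $r'\ge r$, form a descending chain of nonempty closed sets, which stabilises. The stable images form a surjective inverse system. Therefore there is $u\in U(\mathcal O)$ with $uw=v$.

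The entries of $u$ generate a $k$-subalgebra of $K$, where $k$ acts through $\tau$. This subalgebra is finitely generated and geometrically reduced, so it has a $k$-homomorphism to $k_s$. Applying this homomorphism to $u$ proves Step 2.

**Step 3.** *We have $v\in U(k)w$.*

Let $W_i\subseteq M_N(k_s)$ be the weight $i$ space for conjugation by $\lambda$. For $i\ge1$ put $U^i=1+\bigoplus_{j\ge i}W_j$. Taking the weight $i$ component is a Galois equivariant homomorphism $\pi_i\colon U^i\to W_i$ with kernel $U^{i+1}$. Let $\Sigma^i$ be the stabiliser of $w$ in $U^i$. Since $\lambda$ fixes $w$, the additive group $\pi_i(\Sigma^i)$ is stable under multiplication by $i$-th powers in $k_s$.

Suppose $u\in U(k_s)$ satisfies $uw=v$ and $u^{-1}\sigma(u)\in\Sigma^i$ for all $\sigma\in\operatorname{Gal}(k_s/k)$. Step 2 provides such an element for $i=1$. Let $L/k$ be a finite Galois extension over which $u$ is defined. The elements $a_\sigma=\pi_i(u^{-1}\sigma(u))$ satisfy $a_{\sigma\rho}=a_\sigma+\sigma(a_\rho)$.

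Choose $c\in L$ of trace $1$. In positive characteristic replace $c$ by $c^q$, where $q$ is the largest power of the characteristic dividing $i$. Then $c$ still has trace $1$, and all its conjugates are $i$-th powers in $k_s$. Consequently
$$b=\sum_{\rho\in\operatorname{Gal}(L/k)}\rho(c)\,a_\rho$$
lies in $\pi_i(\Sigma^i)$, and $\sigma(b)=b-a_\sigma$. Choose $s\in\Sigma^i$ with $\pi_i(s)=b$. Then $usw=v$, and $(us)^{-1}\sigma(us)\in\Sigma^{i+1}$ for all $\sigma$.

Since $U^i=1$ for large $i$, induction gives a Galois invariant solution of $uw=v$. ∎

## 3. Comparing graded radicals

Let $R$ be an $\mathbb N$-graded algebra generated by $R_{\le d}$, where $d\geq 1$, and let $I$ be its graded radical. If $(\operatorname{rad}R_0)^c=0$, then
$$R_{\ge dm}\subseteq I^m,\qquad I^{cm}\subseteq R_{\ge m}.\tag{1}$$
So $R/I^m$ is finite dimensional with Jacobson radical $I/I^m$, and $\bigcap_mI^m=0$.

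The Jacobson radical of a $\mathbb Z$-graded ring is homogeneous (Bergman's theorem). Applying this to $R_0$, one coordinate at a time, shows that $I$ is homogeneous for every lattice grading that induces $R_\bullet$.

In the rest of this section, $R,S,I,J$ are as in Theorem B.

**Lemma 3.1.** *If $R_0$ and $S_0$ are basic, then every Morita equivalence $\Phi\colon R\text{-Mod}\to S\text{-Mod}$ preserves the dimensions of finite dimensional modules.*

*Proof.* There is an idempotent $e\in M_N(R)$ such that $R^Ne$ is a progenerator and $\Phi(M)\cong eM^N$ as vector spaces. Write $e=\sum e_i$ in homogeneous components. Then $\sum t^ie_i$ is again idempotent. For finite dimensional $M$ it acts on the free $k[t]$-module $M^N[t]$, and its ranks at $t=0$ and $t=1$ agree. Hence
$$\dim\Phi(M)=\dim e_0M^N=\dim\operatorname{Hom}_{R_0}(R_0^Ne_0,M).$$
The module $R_0^Ne_0$ is the reduction of $R^Ne$ modulo $R_{>0}$, so it is a progenerator for $R_0$. Since $R_0$ is basic, it has $R_0$ as a direct summand. Thus $\dim\Phi(M)\ge\dim M$. The same argument applies to a quasi-inverse of $\Phi$. ∎

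**Proposition 3.2.** *Suppose that $R\cong S$, or that $R$ and $S$ are Morita equivalent with $R_0$ and $S_0$ basic. Then $R/I^m\cong S/J^m$ for all $m$.*

*Proof.* We first find ideals $\tilde J\subseteq R$ and $\tilde I\subseteq S$ with
$$\bigcap_m\tilde J^m=0,\qquad\bigcap_m\tilde I^m=0,\qquad R/\tilde J^m\cong S/J^m,\qquad S/\tilde I^m\cong R/I^m.\tag{2}$$
If $R\cong S$, transport $J$ and $I$ along an isomorphism.

A Morita equivalence gives an isomorphism of the lattices of ideals that preserves products, and it restricts to equivalences between corresponding quotients. In this case let $\tilde J$ and $\tilde I$ correspond to $J$ and $I$. A finite dimensional algebra is basic exactly when $\dim M=\dim\operatorname{End}(M)$ for all simple modules $M$. By Lemma 3.1, all four quotients in (2) are therefore basic. Morita equivalent basic algebras are isomorphic, so (2) holds.

The powers of the ideal $\tilde J\cap R_0$ of $R_0$ intersect in zero. As $R_0$ is finite dimensional, this ideal is nilpotent and lies in $\operatorname{rad}R_0$. Hence
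$$\dim R/I\le\dim R_0/(\tilde J\cap R_0)\le\dim R/\tilde J=\dim S/J.$$
By symmetry, equality holds throughout. Therefore
$$\tilde J\cap R_0=\operatorname{rad}R_0,\qquad R=R_0+\tilde J.$$
It follows that every homogeneous $x\in I$ of degree $i$ lies in $\tilde J+R_{<i}$. Taking products, every homogeneous $x\in I^m$ of degree $i$ lies in $\tilde J^m+R_{<i}$.

Filter $R/\tilde J^m$ by the images of the spaces $R_{\le i}$. By the previous paragraph, the natural surjective homomorphism $R\to\operatorname{gr}(R/\tilde J^m)$ kills $I^m$. Using (2) and symmetry, we obtain filtrations and surjections
$$R/I^m\twoheadrightarrow\operatorname{gr}(S/J^m),\qquad S/J^m\twoheadrightarrow\operatorname{gr}(R/I^m).$$
Comparing dimensions shows that both are isomorphisms. Now apply Proposition 2.1. ∎

## 4. The universal grading

The next lemma lifts maps from a truncation. It does not require finite presentation.

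**Lemma 4.1.** *Let $S$ and $R$ be $\mathbb N$-graded algebras, with $S$ generated by $S_{\le d}$. There is $b\ge d$ with the following property. For every commutative $k$-algebra $C$, placed in degree $0$, and every graded homomorphism $\psi\colon S\to(R/R_{>b})\otimes C$, there is a graded homomorphism $S\to R\otimes C$ that agrees with $\psi$ on $S_{\le d}$.*

*Proof.* The degree preserving linear maps $S_{\le d}\to R_{\le d}\otimes C$ are the $C$-points of a finite dimensional affine space over $k$. Such a map extends to $S$ exactly when it satisfies every homogeneous relation in the kernel of $T_k(S_{\le d})\to S$. Each relation imposes polynomial equations over $k$ that do not depend on $C$. By Hilbert's basis theorem, finitely many relations imply all these equations. Take $b\ge d$ bounding their degrees. ∎

Fix a finitely generated $\mathbb N$-graded algebra $R$, generated by $R_{\le d}$, with graded radical $I$. Consider the lattice gradings of $R$ that induce $R_\bullet$ and whose support generates the lattice. Such gradings exist. The rank of the lattice is at most $\dim R_{\le d}$, since the degrees occurring in $R_{\le d}$ generate it.

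**Choose such a grading $R=\bigoplus_{\alpha\in\Lambda}R^\alpha$ with $\Lambda$ of maximal rank.** Let $T$ be the split torus with character group $\Lambda$.

Take $b$ from Lemma 4.1 with $S=R$, and choose $m_0$ with $I^{m_0}\subseteq R_{>b}$. For $m\ge m_0$ the space $R_{\le d}$ embeds in $R/I^m$. So the support of $R/I^m$ generates $\Lambda$, and $T$ is a closed subgroup of $GL(R/I^m)$.

**Lemma 4.2.** *Let $m\ge m_0$. If $T'\supseteq T$ is a split torus in $GL(R/I^m)$ acting by algebra automorphisms, then $T'=T$.*

*Proof.* Let $\Lambda'$ be the character group of $T'$. It grades $R/I^m$, the support generates $\Lambda'$, and the restriction map $\Lambda'\to\Lambda$ induces the $\Lambda$-grading. In particular the $\Lambda'$-grading descends to $R/R_{>b}$. Sending a homogeneous element $x$ of degree $\gamma$ in this quotient to $x\otimes\gamma$ gives a graded homomorphism
$$R\to(R/R_{>b})\otimes k[\Lambda'].$$
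Let $\rho\colon R\to R\otimes k[\Lambda']$ be the homomorphism provided by Lemma 4.1, and put
$$R(\gamma)=\{x\in R:\rho(x)=x\otimes\gamma\}.$$
The sum of these spaces is direct, and $R(\gamma)R(\delta)\subseteq R(\gamma+\delta)$. The sum contains the generating space $R_{\le d}$, so it equals $R$.

We have obtained a $\Lambda'$-grading of $R$. It induces the $\Lambda$-grading of $R$ and gives the original $\Lambda'$-grading on $R/I^m$, because both statements hold on generators. By maximality, $\operatorname{rank}\Lambda'\le\operatorname{rank}\Lambda$. Hence $T'=T$. ∎

**Proposition 4.3.** *Let $S$ be a finitely generated algebra graded by a lattice $\Gamma$. Suppose $h\colon\Gamma\to\mathbb Z$ induces an $\mathbb N$-grading $S_\bullet$, with graded radical $J$. If $S/J^m\cong R/I^m$ as ungraded algebras for all $m$, then $S\cong f_*R$ as $\Gamma$-graded algebras for some $f\colon\Lambda\to\Gamma$.*

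*Proof.* **A homomorphism for each $m$.** Let $m\ge m_0$. Transport the $\Gamma$-grading along an isomorphism $S/J^m\cong R/I^m$. The split torus with character group $\Gamma$ then acts on $R/I^m$. Its image $T_1$ in $GL(R/I^m)$ is a split torus.

The subgroup $G$ generated by $T$ and $T_1$ is a smooth connected $k$-group [B, Proposition 2.2], and it acts by algebra automorphisms. By Lemma 4.2, $T$ is a maximal split torus of $G$. By (BT), an element of $G(k)$ conjugates $T_1$ into $T$. Passing to characters, we obtain $f_m\colon\Lambda\to\Gamma$ and a $\Gamma$-graded isomorphism
$$S/J^m\cong(f_m)_*(R/I^m).\tag{3}$$

**One homomorphism for all $m$.** An isomorphism preserves the powers of the Jacobson radical. So (3) induces $\Gamma$-graded isomorphisms $S/J^r\cong(f_m)_*(R/I^r)$ for all $r\le m$. Taking $r=m_0$, we see that $f_m$ maps the support of $R/I^{m_0}$ into the support of $S/J^{m_0}$. Both supports are finite, and the first generates $\Lambda$. So there are only finitely many possibilities for $f_m$, and one of them, $f$, occurs infinitely often. Hence
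$$S/J^m\cong f_*(R/I^m)\quad\text{for all }m.\tag{4}$$

**Local finiteness.** Write $R'$ for $R$ with the $\mathbb Z$-grading induced by $hf$. Since $\bigcap I^m=0$, every finite dimensional subspace of $R$ embeds in some $R/I^m$. Thus (4) gives, for every $j\in\mathbb Z$,
$$\dim R'_j=\sup_m\dim(R'/I^m)_j=\sup_m\dim(S/J^m)_j=\dim S_j.\tag{5}$$
In particular $R'_\bullet$ is an $\mathbb N$-grading.

**Lifting.** Choose $d'$ such that $S$ and $R'$ are both generated in degrees at most $d'$. Let $b'\ge d'$ be given by Lemma 4.1 for $S$ and $R'$. For large $m$, the homogeneous ideal $I^m$ meets $R'_{\le b'}$ in zero, so it lies in $R'_{>b'}$. Then (4) gives a surjective $\Gamma$-graded homomorphism $S\to R'/R'_{>b'}$.

By Lemma 4.1 there is a graded homomorphism $\varphi\colon S\to R'$ that agrees with it on $S_{\le d'}$. It is $\Gamma$-graded because it is so on generators. It is surjective because its image contains $R'_{\le d'}$. By (5) it is bijective. ∎

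**Proof of Theorem A.** Let $S$ be the algebra $R$ with the given admissible $\Gamma$-grading. Proposition 3.2 verifies the hypothesis of Proposition 4.3. The resulting isomorphism $S\to f_*R$ is the required automorphism. The last assertion holds because two $\mathbb Z$-gradings induced from the same $\Lambda$-grading form a bigrading. ∎

**Proof of Theorem B.** Proposition 3.2 gives (a)$\Rightarrow$(b) and, in the basic case, (c)$\Rightarrow$(b). Proposition 4.3 gives (b)$\Rightarrow$(a). The implication (a)$\Rightarrow$(c) is trivial. ∎

## 5. Cuts and Koszulity

**Proof of Theorem C.** An algebra with a radical grading is finitely generated. By Theorem A we may assume that $R=\bigoplus R_{i,j}$, where $R_{i,j}=R_i\cap{}_jR$.

(1) The space $\bigoplus_{j>0}R_{0,j}$ is a nilpotent ideal of the semisimple algebra $R_0$. So $R_0=R_{0,0}\subseteq A$. The algebra $R$ is spanned by $R_0$ and by products of bihomogeneous elements of $R_1$. Such a product has second degree $0$ only if all its factors do. Hence $A=\bigoplus_iR_{i,0}$ is generated by $R_0$ and $R_{1,0}$.

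(2) Since $R_{0,1}=0$, we have ${}_1R\subseteq R_{\ge1}$. Therefore ${}_jR=({}_1R)^j\subseteq R_{\ge j}$ for $j\ge1$, and $R_1=R_{1,0}\oplus R_{1,1}$. A product as in (1) has second degree $1$ exactly when one of its factors comes from $R_{1,1}$ and the rest come from $R_{1,0}$. So ${}_1R=AR_{1,1}A$. Together with (1), this says that ${}_\bullet R$ is a cut.

(3) Take a minimal bigraded projective resolution of the $R$-module $R_0$. Its terms are $R\otimes_{R_0}V_r$, where $V_r$ is an $R_0$-module supported in bidegrees in $\mathbb N^2$. After forgetting the second degree, it is a minimal graded resolution over $R_\bullet$. So $V_r$ is concentrated in first degree $r$. This holds for all $r$ in the Koszul case, and for $r\le q$ in the $(p,q)$-Koszul case.

Now take the part of second degree $0$. This operation is exact, and it gives a minimal graded projective resolution of $R_0$ over $A$ with terms $A\otimes_{R_0}(V_r)_{*,0}$. In the Koszul case this resolution is linear. In the other case it is linear for $r\le q$, and its terms vanish for $r>q$ by minimality, since $\operatorname{gldim}A\le q$. In both cases $A$ is Koszul. ∎

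If both gradings are radical, the argument in (2) applies in both directions and gives $R_{i,j}=0$ for $i\ne j$. This recovers [D, Theorem 1.1].

In the next statement, an algebra is called Koszul if it admits a Koszul grading. The restriction on $k$ is made only in order to quote the theorem of Grant and Iyama.

**Corollary 5.1.** *Let $k$ be algebraically closed of characteristic zero.*

1. *An $n$-representation infinite algebra $A$ is Koszul if and only if $\Pi_{n+1}(A)$ is Koszul.*
2. *Let each of $A$ and $B$ be $n$-representation finite or $n$-representation infinite. Suppose that $\Pi_{n+1}(A)\cong\Pi_{n+1}(B)$ as ungraded algebras; if $A$ and $B$ are basic, Morita equivalence suffices. Then $A$ is Koszul if and only if $B$ is Koszul.*

*Proof.* If $A$ is Koszul, then $\Pi_{n+1}(A)$ is Koszul in the infinite case and $(p,n+1)$-Koszul in the finite case [GI, Theorem 4.21]. The algebras $A$ and $B$ have global dimension at most $n$. Both statements now follow from Theorem C(3), together with Theorem B in the Morita case. ∎

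**Remark 5.2.** The arguments of [DS] pass through their Corollary 2.7. It asserts that a finite dimensional algebra admits a Koszul grading whenever its Yoneda algebra is generated in degrees $0$ and $1$. This needs the extra hypothesis that the algebra has a radical grading.

For example, let $Q$ consist of two paths $ab$ and $cde$ with common endpoints, and let $A=kQ/(ab-cde)$. The Yoneda algebra vanishes above degree $2$. Its degree $2$ part is spanned by the product of the classes dual to $a$ and $b$. But $A$ is not isomorphic to its associated graded algebra $kQ/(ab)$ for the radical filtration, so it has no Koszul grading.

Our proof does not use this criterion, and Theorem C(1) supplies the radical grading in the situation of [DS].

**Proof of Theorem D.** (1) By Theorem A it suffices to consider $\mathbb N$-gradings ${}_\bullet R=f_*R$ with $f\colon\Lambda\to\mathbb Z$. Such a grading forms a bigrading with $R_\bullet$. Since $R_0$ and ${}_0R$ are finite dimensional, both graded radicals equal
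$$\operatorname{rad}R_{0,0}\oplus\bigoplus_{(i,j)\ne(0,0)}R_{i,j}.$$
So $I$ is also the graded radical of ${}_\bullet R$, and $f$ vanishes on the support of $R/I$.

Every element of the support of $R$ occurs in some $I^m/I^{m+1}$. Hence the supports of $R/I$ and $I/I^2$ together generate $\Lambda$. It follows that $f$ is determined by its values on the support of $I/I^2$, which has at most $a$ elements.

If ${}_\bullet R$ is generated in degrees $0$ and $1$, then ${}_jR=({}_1R)^j\subseteq I^2$ for $j\ge2$. These values then lie in $\{0,1\}$, which leaves at most $2^a$ choices. The second assertion follows because $A$ is the degree zero part of $\Pi_{n+1}(A)$.

(2) Here $R/I\cong k^s$ for some $s$. It is concentrated in $\Lambda$-degree $0$, since a homogeneous element of nonzero degree would be nilpotent. Lift its primitive idempotents to orthogonal idempotents $e_1,\dots,e_s$ with sum $1$ in the finite dimensional algebra $R^0$.

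As arrows of $Q$, take $\Lambda$-homogeneous elements of the spaces $e_iIe_j$ that lift bases of the spaces $e_i(I/I^2)e_j$. The image of $kQ\to R$ is a graded subalgebra that surjects onto every $R/I^m$. By the inclusions (1) of Section 3, it equals $R$. In each grading $f_*R$ the vertices have degree $0$ and the arrows are homogeneous. The claim about degrees $0$ and $1$ was proved in part (1). ∎

## 6. Two complements

### Cancellation

The following statement is proved in [BZ, Theorem 3.1] for connected algebras generated in degree $1$, and in [D, §5] for radical gradings. Both assume $Z(A)\cap A_1=0$. None of these restrictions is needed.

**Corollary 6.1.** *Let $A$ and $B$ be finitely generated $\mathbb N$-graded algebras. If $A[t_1,\dots,t_r]\cong B[t_1,\dots,t_r]$ as ungraded algebras, then $A\cong B$.*

*Proof.* By induction we may assume $r=1$. Write $R=A[t]=B[s]$. Central idempotents of a nonnegatively graded ring have degree $0$. So the blocks of $R$ are the polynomial rings over the blocks of $A$, and also over those of $B$. We may therefore assume that $R$ is indecomposable.

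The algebra $R$ has two admissible $\mathbb Z^2$-gradings, $(\deg_A,\deg_t)$ and $(\deg_B,\deg_s)$. By Theorem A, after moving each by an automorphism, we may assume that both are induced from one $\Lambda$-grading.

The algebra $Z=Z(A)\cap A_0$ is local. The central elements with $(\deg_A,\deg_t)=(0,1)$ form the space $Zt$, which is therefore $\Lambda$-homogeneous. It thus contains a homogeneous element $ut$ with $u\in Z^\times$. Replacing $t$ by $ut$, we may assume that $t$ is $\Lambda$-homogeneous. We do the same for $s$.

Suppose $\deg_ts>0$. Then $s=ty$ with $y$ homogeneous, so the $(\deg_B,\deg_s)$-degree of $t$ is $(0,0)$ or $(0,1)$. The first is impossible because $B_0$ is finite dimensional. Hence $tR=sR$, and $A\cong R/tR=R/sR\cong B$. The case $\deg_st>0$ is symmetric.

Otherwise $\deg_ts=\deg_st=0$. Taking the part of $B[s]$ with $\deg_t=0$ gives $A=(A\cap B)[s]$. Likewise $B=(A\cap B)[t]$. So $A\cong B$. ∎

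### Idempotents

In [DS, Question 3.10] and [D, Question 6.2] it is asked whether every complete set of primitive orthogonal idempotents can be carried to the set of its degree zero parts by an automorphism. This was proposed in [DS] as a way to remove the basicness hypothesis. The answer is no, even for Koszul algebras. The example uses Schanuel's classical line bundle on a ring that is not seminormal.

**Proposition 6.2.** *Let $\operatorname{char}k\ne2$ and $B=k[x,y,z]/(x^2-z^2,\,y^2-z^2)$. The Koszul algebra $R=M_2(B)$ has primitive idempotents $e$ and $1-e$, with degree zero parts $E_{11}$ and $E_{22}$, such that no automorphism sends $e$ to $E_{11}$ or to $E_{22}$.*

*Proof.* The ring $B$ is a complete intersection of quadrics, so $B$ and $R$ are Koszul. It is free over $k[z]$ on $1,x,y,xy$. The four substitutions $(x,y,z)\mapsto(\pm t,\pm t,t)$ embed it as a graded subalgebra of $\tilde B=k[t]^4$. We have $B_0=k$, $\dim B_1=3$, and $B_i=\tilde B_i$ for $i\ge2$.

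Choose $a\in\tilde B_1\setminus B_1$ and put
$$g=\begin{pmatrix}(1-a)(1+a^2)&a^2\\-a^2&1+a\end{pmatrix}\in SL_2(\tilde B),$$
$$e=g^{-1}E_{11}g=\begin{pmatrix}1-a^4&a^2(1+a)\\a^2(1-a)(1+a^2)&a^4\end{pmatrix}.$$
Then $e\in R$, and its degree zero part is $E_{11}$. A nonzero idempotent has nonzero degree zero part, so $e$ and $1-e$ are primitive.

Suppose an automorphism sends $e$ to $E_{11}$ or $E_{22}$. Then $eR(1-e)$ is a cyclic module over the centre $B$. A generator also generates the $\tilde B$-module $eM_2(\tilde B)(1-e)$, which is free on $g^{-1}E_{12}g$. So the generator equals $c\,g^{-1}E_{12}g$ with $c\in\tilde B^\times=(k^\times)^4$.

Its upper right entry $c(1+a)^2$ lies in $B$. The degree $0$ component gives $c\in k^\times$. The degree $1$ component then gives $2ca\in B_1$, a contradiction. ∎

## References

[B] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[BHMR] M. Bate, S. Herpel, B. Martin, G. Röhrle, *Cocharacter-closure and the rational Hilbert–Mumford Theorem*, Math. Z. 287 (2017); arXiv:1411.7849.

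[BMRT] M. Bate, B. Martin, G. Röhrle, R. Tange, *Closed orbits and uniform S-instability in geometric invariant theory*, Trans. Amer. Math. Soc. 365 (2013).

[BZ] J. Bell, J. J. Zhang, *An isomorphism lemma for graded rings*, Proc. Amer. Math. Soc. 145 (2017); arXiv:1509.08812.

[CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive Groups*, 2nd ed., Cambridge University Press, 2015.

[D] D. Dramburg, *Isomorphisms of graded semiconnected algebras*, arXiv:2609.03288.

[DS] D. Dramburg, M. H. Sandøy, *On compatibility of Koszul- and higher preprojective gradings*, arXiv:2411.13283.

[G] J. Gaddis, *Isomorphisms of graded path algebras*, Proc. Amer. Math. Soc. 149 (2021); arXiv:1712.01650.

[GI] J. Grant, O. Iyama, *Higher preprojective algebras, Koszul algebras, and superpotentials*, Compos. Math. 156 (2020).

[K] J. Kollár, *Automorphisms and twisted forms of quotient singularities; notes on a paper of Bresciani–Vistoli*, arXiv:2210.16265.

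[X] *Compatible gradings on dg models and cluster equivalence*, preprint, arXiv:2611.04328.

Where an arXiv identifier is given, theorem and question numbers refer to the arXiv version.
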